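\documentclass[aps,pra,twocolumn,floatfix]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm,physics}
\usepackage[colorlinks=true]{hyperref}
\usepackage[noabbrev,capitalize]{cleveref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\poly}{poly}
\newcommand{\Ft}{\mathbb{F}_2}

\begin{document}

\title{How far Clifford unitaries can disentangle many-body eigenstates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent
A stabilizer Hamiltonian on $n$ qubits perturbed by $k$ Pauli terms has eigenstates of stabilizer nullity at most $k$, which makes it tractable for $k=O(\log n)$. This work replaces that bound with an exact result that stays useful for extensive $k$. For any sum of Pauli operators, we compute in polynomial time an integer $w$ and a Clifford unitary that, with idle ancillas, maps a complete eigenbasis to product states on blocks of at most $w$ qubits. For almost all couplings, no Clifford unitary does better on even one eigenstate. We also classify the Clifford unitaries that produce product eigenstates, and give a lower bound on the exact bond dimension of Clifford-augmented matrix product states. For the toric code with a constant density of arbitrarily strong local fields, these results give a sharp transition at a percolation threshold. Below it, ground states, Gibbs states, and quenches can be computed exactly in polynomial time. Above it, for almost all couplings, every eigenstate contains a block of $\Omega(n)$ qubits that no Clifford unitary can split.
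\end{abstract}
\maketitle

\paragraph{Introduction.} Clifford unitaries can create volume-law entanglement, yet they are cheap to store and to apply to Pauli observables. A many-body state that becomes simple after a Clifford transformation is therefore within reach of a classical computer. Gu, Oliviero, and Leone~\cite{gu} showed that such states occur as energy eigenstates. Adding $k$ Pauli terms of any strength to a stabilizer Hamiltonian leaves an eigenbasis of stabilizer nullity at most $k$, from which one can sample in time $O(n^3+2^{3k})$. This guarantee is polynomial for $k=O(\log n)$, and exponential at any fixed density of defects.

In this work, we determine exactly how far a Clifford unitary can factorize the eigenstates of a generic Pauli Hamiltonian. Our main result is a formula for the smallest achievable size $w$ of the largest tensor factor, together with an efficient construction of an optimal Clifford unitary. For perturbed stabilizer Hamiltonians $w\le k$, and $w$ can be constant or logarithmic while the nullity of every eigenstate is extensive.

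Several existing techniques simplify Pauli Hamiltonians through their anticommutation structure. Removing Pauli symmetries leaves a number of qubits equal to half the rank of the commutation matrix~\cite{bravyi,gunderman}. Mutually commuting groups of terms can be solved separately~\cite{patel}. Ruh and Elman~\cite{ruh} use modular decomposition to collapse twin terms by projections and rotations, and Izmaylov, Yen, and Ryabinkin~\cite{izmaylov} characterize Hamiltonians with a full product eigenbasis by eliminating one qubit at a time. Our diagonalization algorithm builds on these ideas. What we add is the optimization over all Clifford unitaries and a matching lower bound for each individual eigenstate.

Our results also bear on Clifford-augmented matrix product states (CAMPS)~\cite{qian}, for which disentanglers are usually found by local search~\cite{masot}. Haug~\cite{haug} introduced the block-size measure used here and showed how to learn it from copies of a state. Shao \emph{et al.}~\cite{shao} proved polynomial CAMPS bond dimension for code states under dilute unitary errors and for a critical plaquette model. They also proved exponential lower bounds for random circuits, driven chains, and hypergraph states. Those lower bounds allow approximation error. Ours concern exact representations, but they apply to all eigenstates of static local Hamiltonians.

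\paragraph{Clifford-product states.} An $n$-qubit state has stabilizer nullity $\nu$ if its Pauli stabilizer group has $n-\nu$ independent generators. A Clifford unitary then maps it to a basis state times a single $\nu$-qubit state. That last factor may split further. We call a Clifford unitary $C$, together with a partition of its output qubits into blocks $b$, a \emph{frame}. A state $\ket\psi$ is a product state in this frame if
\begin{equation}\label{eq:product}
C\ket\psi=\bigotimes\nolimits_b\ket{\phi_b}.
\end{equation}
The \emph{Clifford-product width} of $\ket\psi$~\cite{haug}, or width for short, is the minimum size of the largest block over all such frames. Given \cref{eq:product}, every Pauli expectation value factorizes over the blocks, so its cost is exponential only in the width.

We consider Hamiltonians
\begin{equation}\label{eq:H}
H=\sum_{j=1}^m\gamma_jP_j
\end{equation}
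with distinct nonidentity Pauli terms that do not all commute. The real couplings $\gamma_j$ are \emph{generic} if they are algebraically independent over $\mathbb Q$. This holds with probability one under any distribution with a density, however narrow. We allow idle ancillas, so an eigenstate may be an eigenvector of $H\otimes I$. Its reduced state on the physical qubits lies in a single eigenspace of $H$. Allowing ancillas only strengthens our lower bounds.

The frustration graph~\cite{chapman} joins two terms when they anticommute. We write $F$ for both this graph and its adjacency matrix over $\Ft$, and $F[X]$ for its restriction to a set $X$ of terms. Let $r(X)=\frac12\rk F[X]$ and $r=\frac12\rk F$. A \emph{relation} is a set of terms whose product is proportional to the identity. Relations form a subspace $R\subseteq\Ft^m$ with $FR=0$.

Nullity alone cannot be pushed further than is already known. An eigenbasis of nullity at most $r$ exists~\cite{gunderman}, and for generic couplings no eigenstate has less. Indeed, if a Pauli operator $Q$ stabilizes an eigenstate, then $H-QHQ$ annihilates it. The determinant of $H-QHQ$ is a polynomial in the couplings with coefficients in $\mathbb Z[i]$, and it is nonzero if any term anticommutes with $Q$. Hence all stabilizers commute with all terms, which leaves at most $n-r$ independent ones.

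\paragraph{Product states as energy eigenstates.} A set $M$ of terms is a \emph{module} if each outside term either commutes with all of $M$ or anticommutes with all of $M$. Let $N(M)$ be the set of outside terms of the second kind. The modules that partially overlap no other module form a tree, called the modular decomposition, which can be computed efficiently~\cite{gallai,habib}. Its leaves are the single terms. Choosing one term from each child of a node $t$ gives a graph $Q_t$ that is edgeless, complete, or prime, meaning that it has only trivial modules.

We call a module \emph{free} if every relation contains an even number of terms of $N(M)$, and \emph{bound} otherwise. The leaves and the root are free. For a free module, some Pauli operator $S$ anticommutes with exactly the terms in $N(M)$. Then $S\sum_{j\in M}\gamma_jP_j$ is conserved, and the module acts on the other terms like a multiple of $S$. A bound module cannot be detached in this way, and its cost passes to its parent.

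Set $\rho(t)=0$ on the leaves. Set $\rho(t)=1$ if $Q_t$ is complete and $t$ has a free child. For every other node, set
\begin{equation}\label{eq:rho}
\rho(t)=\tfrac12\rk Q_t^{\rm free}+\sum_{\text{bound children }a}\rho(a),
\end{equation}
where $Q_t^{\rm free}$ is the restriction of $Q_t$ to the free children. Finally, define $w=\max_t\rho(t)$.

\begin{theorem}\label{thm:main}
Let $H$ be any Hamiltonian of the form \eqref{eq:H}.

(a) There is a frame on at most $2n+m$ qubits, with blocks of at most $w$ qubits, in which $H$ has an orthonormal basis of product eigenstates for all real couplings. Both $w$ and the frame can be computed in time $\poly(n,m)$.

(b) For generic couplings, every eigenstate, with any number of ancillas, has width at least $w$.

(c) Let $r_{\max}$ be the largest $r(K)$ over the connected components $K$ of $F$. Then $w\le r_{\max}$, and blocks of at most $r_{\max}$ qubits can be achieved without ancillas. If $F$ is triangle-free, then $w=r_{\max}$.
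\end{theorem}
The proof is given in \cref{app:main}. For a stabilizer Hamiltonian with $k$ added terms, of which $k'$ are algebraically independent,
\begin{equation}
w\le r_{\max}\le r\le k'\le k .
\end{equation}
Here $r\le k'$ because the group generated by the terms has an Abelian subgroup of codimension at most $k'$. The bound of Ref.~\cite{gu} is $k'$. The same argument bounds $r(K)$ by the number of perturbing terms in $K$ alone. The exact value of $w$ depends on the relations as well as on the graph.

\begin{example}
For $q\ge2$, let $V=\sum_{a=1}^q(\alpha_aX_a+\beta_aZ_a)$. The Hamiltonians $Z_0V+\gamma X_0$ and $V+\gamma Y_1\cdots Y_q$ have the same connected frustration graph, with $r=q$. The first has no relations, so all modules are free and $w=1$. In the second, the set of all terms is a relation. This binds each pair $\{X_a,Z_a\}$, and \cref{eq:rho} gives $w=q$.
\end{example}

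\paragraph{Classifying disentanglers.} \cref{thm:main} rests on a description of all frames that admit a product eigenstate. In a given frame, write $CP_jC^\dagger=\pm\bigotimes_bP_j^b$, and let the graph $F_b$ record which factors $P_j^b$ anticommute. Then
\begin{equation}\label{eq:Fb}
F=\sum\nolimits_bF_b,\qquad F_bR=0,
\end{equation}
and block $b$ has at least $\frac12\rk F_b$ qubits. We call the frame \emph{nested} if every set $X$ of two or more terms splits into at least two parts with the following properties. Each part is a module of every $F_b[X]$, and at most one $F_b$ has edges between different parts.

\begin{theorem}\label{thm:frames}
For a fixed frame, the following are equivalent.

(i) For some generic couplings, $H$ has at least one product eigenstate.

(ii) For all real couplings, $H$ has an orthonormal basis of product eigenstates.

(iii) The frame is nested.

(iv) None of these patterns occurs, for any blocks $b\ne c$:
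\begin{itemize}
\item[P1.] Two terms anticommute on both $b$ and $c$.
\item[P2.] Among three terms, the pair $12$ anticommutes on $b$, the pair $23$ on $c$, and the pair $13$ on neither.
\item[P3.] Among four terms, the pairs $12,23,34$ anticommute on $b$, and the pairs $13,14,24$ on $c$.
\end{itemize}
\end{theorem}
Thus, for generic couplings, a Clifford unitary that disentangles one eigenstate disentangles a whole eigenbasis, and this can be checked on four terms at a time. The implication from (iii) to (ii) is the algorithm below. The others are proved in \cref{app:frames}.

\paragraph{Diagonalization.} We count arithmetic operations and, as in Ref.~\cite{gu}, charge $O(d^3)$ for diagonalizing a $d\times d$ Hermitian matrix.
\begin{theorem}\label{thm:sample}
A classical algorithm samples uniformly from the eigenbasis of \cref{thm:main}(a), returning the energy and the factors $\ket{\phi_b}$, in time $\poly(n,m)\,2^{3w}$.
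\end{theorem}
The algorithm works in any nested frame. It keeps one subspace per block, initially the whole block. On these subspaces, each remaining term is a real multiple of a product of Hermitian involutions.

Splitting the remaining terms repeatedly, we reach a set $M$ of at least two terms that is a module of every $F_b$ and whose internal edges lie on one block $c$. Fix $i\in M$. On each block $b\ne c$, the operators $P_i^bP_j^b$ with $j\in M$ are Hermitian and commute with all factors on that block. We restrict the block to one of their joint eigenspaces, where $P_j^b=\pm P_i^b$. The terms of $M$ then sum to
\begin{equation}
h\otimes\bigotimes\nolimits_{b\ne c}P_i^b,\qquad h=\sum\nolimits_{j\in M}\pm\gamma_jP_j^c .
\end{equation}
Each factor on block $c$ of a term outside $M$ commutes or anticommutes with $h$, so it commutes with $h^2$. We restrict block $c$ to an eigenspace of $h^2$, with eigenvalue $\eta^2$. If $\eta=0$, the sum vanishes. Otherwise $h/\eta$ is a Hermitian involution with the same commutation signs as $P_i^c$.

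In both cases $M$ has been replaced by at most one term, and the remaining terms are still nested. When at most one term is left, we diagonalize its factors. The possible outcomes form an orthonormal product eigenbasis. Choosing each subspace with probability proportional to its dimension makes the outcome uniform. There are fewer than $m$ rounds, and each handles $\poly(n,m)$ matrices of dimension at most $2^w$.

\paragraph{Bond dimension.} A state of large width could still have a small matrix product description. The next theorem excludes this when the frustration graph has bounded degree, no triangles, and large treewidth. A CAMPS of bond dimension $\chi$ is a state $\ket\psi$ such that, for some Clifford unitary $C$, the state $C\ket\psi$ has Schmidt rank at most $\chi$ across every cut of a line of qubits.
\begin{theorem}\label{thm:mps}
Let $F$ be triangle-free, with maximum degree $\Delta$ and treewidth $\tau$, and let the couplings be generic. If any eigenstate, with any number of ancillas, is a CAMPS of bond dimension $\chi$, then
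\begin{equation}
\log_2\chi>\frac{\tau-2\Delta}{60\Delta}.
\end{equation}
\end{theorem}
The proof is given in \cref{app:mps}. The triangle-free condition holds whenever each term is a product of only $X$ operators or only $Z$ operators.

\paragraph{Ground states, thermal states, and quenches.} Consider the toric code on an $L\times L$ torus, with $n=2L^2$ qubits, stars $A_v$ of $Z$ type, and plaquettes $B_f$ of $X$ type. Place each qubit in a defect set $D$ independently with probability $p$, and let
\begin{equation}\label{eq:toric}
H=-\sum_vJ_vA_v-\sum_fJ_fB_f-\sum_{e\in D}(\lambda_eX_e+\mu_eZ_e).
\end{equation}
For fields along a single axis, percolation of the defects was linked to the loss of topological order in Ref.~\cite{tsomokos}. Let $p_c=1-p_c^{\rm site}\approx0.407$, where $p_c^{\rm site}$ is the site percolation threshold of the square lattice.
\begin{theorem}\label{thm:toric}
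Fix $p$. The following holds with probability tending to one over $D$ as $L\to\infty$.

(a) If $p<p_c$, then $w=O(\log n)$. For all real couplings, there are $\poly(n)$-time classical algorithms that
\begin{itemize}
\item find a ground state in the form \eqref{eq:product},
\item compute $\Tr e^{-\beta H}$ and sample eigenstates exactly from the Gibbs distribution, for any $\beta$, and
\item evaluate $\expval{e^{iHt}Pe^{-iHt}}{\psi_0}$ for any time $t$, any Pauli operator $P$, and any stabilizer state $\ket{\psi_0}$ that is an eigenstate of all $A_v$ and $B_f$.
\end{itemize}
No ancillas are needed, and the degree of the polynomial depends only on $p$.

(b) If $p>p_c$ and the couplings are generic, then every eigenstate has width $\Omega(n)$ and exact CAMPS bond dimension $2^{\Omega(\sqrt n)}$.
\end{theorem}
The proof is given in \cref{app:toric}. For every $p>0$, generic eigenstates have nullity at least $|D|=\Theta(n)$, so methods that are exponential in the nullity are inefficient throughout this model. In Ref.~\cite{gu}, the ground-state search for the toric code also costs $n^{O(\norm{\delta H})}$ for a perturbation $\delta H$, and Gibbs sampling uses a Markov chain with no proven mixing time. For the local fields in \cref{eq:toric}, part (a) removes both restrictions.

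\paragraph{Conclusion.} We have found the smallest blocks into which a Clifford unitary can factorize the eigenstates of a generic Pauli Hamiltonian. The answer is the same for the best single eigenstate as for a complete eigenbasis, and it is efficiently computable from the frustration graph and the relations among the terms. For the toric code, it extends exact polynomial-time simulation from logarithmically many perturbing terms to any density of defects below $p_c$.

Our lower bounds concern exact representations at generic couplings. They do not exclude accurate approximations or special couplings, and they are not statements of computational hardness. Our algorithms give Pauli expectation values but not computational-basis samples, which are hard to produce even at width one under standard complexity assumptions~\cite{yoganathan}. A natural next step is a version of \cref{thm:mps} that tolerates approximation error for ground states.

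\appendix

\section{Proof of \cref{thm:frames}}\label{app:frames}
The next lemma lets us replace generic couplings by convenient ones.
\begin{lemma}\label{lem:spec}
Fix a frame. Let $\mathcal V$ be the set of product vectors, or the set of vectors of Schmidt rank at most $\chi$ across a fixed cut. If $CHC^\dagger$ has an eigenvector in $\mathcal V$ for some generic couplings, then it has one for all couplings.
\end{lemma}
\begin{proof}
Membership in $\mathcal V$ is the vanishing of certain minors. The eigenvector condition is $(CHC^\dagger\phi)\wedge\phi=0$. All these equations are homogeneous in $\phi$, with coefficients in $\mathbb Z[i][\gamma]$. By projective elimination theory~\cite{cox}, the complex couplings for which they have a nonzero solution form the common zero set of some polynomials over $\mathbb Q(i)$. These polynomials vanish at a generic point, so they vanish identically.
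\end{proof}

\emph{(i) implies (iv).} By \cref{lem:spec}, every real combination of the terms has a product eigenstate. In it, $|\expval{P_j}|=\prod_b|\langle P_j^b\rangle|$. We use two facts.

First, if $P_i^b$ and $P_j^b$ anticommute, then $\langle P_i^b\rangle^2+\langle P_j^b\rangle^2\le1$, and so
\begin{equation}\label{eq:half}
|\langle P_i^b\rangle\langle P_j^b\rangle|\le\tfrac12 .
\end{equation}
Equality forces $\ket{\phi_b}$ to be an eigenvector of $P_i^b+P_j^b$ or of $P_i^b-P_j^b$. Second, a sum $h$ of $q$ pairwise anticommuting terms obeys $h^2=q$ and $\{h,P_j\}=2$. Hence $|\expval{P_j}|=q^{-1/2}$ in each of its eigenstates.

Suppose P1 occurs. Then \cref{eq:half} gives $|\expval{P_1}\expval{P_2}|\le\frac14$. If $P_1$ and $P_2$ commute, this quantity is $1$ in every eigenstate of $P_1+2P_2$. If they anticommute, it is $\frac12$ in every eigenstate of $P_1+P_2$. Both are contradictions, so each pair anticommutes on at most one block.

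Suppose P2 occurs, and take a product eigenstate of $h=P_1+P_2+P_3$. If the pair $13$ anticommutes on a third block, then $3^{-3/2}=\prod_j|\expval{P_j}|\le\frac18$, which is false. Otherwise
\begin{equation}\label{eq:path}
h^2=3+2P_1P_3,\qquad\{h,P_2\}=2 .
\end{equation}
The state is then an eigenvector of $P_1P_3$, and $\expval{P_2}\ne0$. Since it is a product state, $\ket{\phi_b}$ is an eigenvector of $P_1^bP_3^b$. This operator anticommutes with $P_2^b$, so $\expval{P_2}=0$, a contradiction.

Suppose P3 occurs. An eigenstate of $P_1+\dots+P_4$ has $\prod_j|\expval{P_j}|=\frac1{16}$. Apply \cref{eq:half} to the pairs $12,34$ on $b$ and to $13,24$ on $c$. All four bounds must be tight. So $\ket{\phi_b}$ is a common eigenvector of $P_1^b\pm P_2^b$ and $P_3^b\pm P_4^b$, for some signs. Their commutator is $\pm2P_2^bP_3^b$, which is invertible, a contradiction.

\emph{(iv) implies (iii).} Colour each pair of terms by the block on which it anticommutes, or by $0$ if there is none. Without P2, no triangle has three different colours. Gallai's colouring theorem~\cite{gallai,gyarfas} then partitions any set of two or more terms into at least two parts, such that any two parts are joined in a single colour and at most two colours occur between parts. We are done unless these two colours are both blocks.

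In that case, take one term from each part. Without P3, the graph formed by either colour has no induced path on four vertices. Such a graph or its complement is disconnected~\cite{seinsche}. We can therefore merge the parts into two that are joined in a single colour.

The algorithm after \cref{thm:sample} shows that (iii) implies (ii), and (ii) clearly implies (i).

\section{Proof of \cref{thm:main}}\label{app:main}
For a set $X$ of terms, let $[X]$ be the linear functional $y\mapsto|y\cap X|\bmod2$ on $R$. A module is free exactly when $[N(M)]=0$. For a module $M$ of another graph $G$ on the terms, $N_G(M)$ denotes its outside neighbours in $G$.

\begin{lemma}\label{lem:bound}
Let $GR=0$, and let $M$ be a module of $G$ with $[N_G(M)]\ne0$. Then $[M]=0$ and $G[M]\neq0$. Moreover, for every $X\supseteq M$,
\begin{equation}
\rk G[X]=\rk G[M]+\rk G[X\setminus M].
\end{equation}
\end{lemma}
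\begin{proof}
Let $y\in R$ have restriction $u$ to $M$. The rows of $Gy=0$ indexed by $M$ read $G[M]u=[N_G(M)](y)\,\mathbf 1$. Since $u^TG[M]u=0$, we get $[N_G(M)](y)\cdot[M](y)=0$ for all $y\in R$. A vector space is not the union of two proper subspaces, so $[M]=0$.

Now choose $y$ with $[N_G(M)](y)=1$. Then $G[M]u=\mathbf 1$ and $\mathbf 1^Tu=0$. To each column of $G[X]$ indexed by an outside neighbour of $M$, add the columns indexed by $u$. Do the same with the rows. This clears the two off-diagonal blocks and, because $\mathbf 1^Tu=0$, leaves the diagonal blocks unchanged.
\end{proof}

\subsection{Construction of the frame}
We first refine each node $t$ that has complete $Q_t$ and a free child. Put $\sigma=[N(t)]+[t]$. A union $X$ of its children is a module with $[N(X)]=\sigma+[X]$. Hence a free child has $[a]=\sigma$, while a bound child has $[a]=0$ by \cref{lem:bound}. So any union containing an odd number of free children is free.

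Start from one free child. Adjoin the bound children one at a time, then the other free children two at a time, and make each union a node. If one free child is left over, join it last to form $t$. This last step must occur when $t$ is bound.

In the refined tree, assign each edge of $F$ to the lowest free node that contains both its ends. Let $F_t$ consist of the edges assigned to $t$. For a term $j\in t$, let $a$ be the highest free node strictly below $t$ that contains $j$. The neighbourhood of $j$ in $F_t$ is $N(a)\setminus N(t)$, whose functional is $[N(a)]+[N(t)]=0$. Thus $F_tR=0$.

Let $s$ be $t$ itself, or a bound node whose nearest free ancestor is $t$. Each bound child $a$ of $s$ is a module of $F_t$ with $[N_{F_t}(a)]=[N(a)]\ne0$. Each free child contains no edge of $F_t$. Applying \cref{lem:bound} to the bound children in turn gives
\begin{equation}\label{eq:rec}
\rk F_t[s]=\rk Q_s^{\rm free}+\sum_{\text{bound children }a}\rk F_t[a].
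\end{equation}
This is the recursion \eqref{eq:rho} for the half-rank. At a node created by adjoining a bound child $a$, it gives $\rho(a)$. At a node created by adjoining one or two free children, it gives $1$. In particular, every bound node $s$ receives the value $\rho(s)$, and $\rk F_t\le2w$ for every $t$.

It remains to realize the $F_t$ on qubits. Choose a linear map $\pi_t$ from $\Ft^m$ to the Pauli group, modulo phases, on $\frac12\rk F_t$ qubits, with kernel $\ker F_t$ and commutation matrix $F_t$. Choose a map $\pi_0$ with kernel $R$ into the $Z$ strings on $m-\dim R\le2n$ further qubits. The direct sum of these maps has kernel $R$ and commutation matrix $F$, just like the original terms. After padding with idle qubits, Witt's extension theorem gives a Clifford unitary taking each $P_j$ to its new image, up to sign. It can be found by symplectic Gram--Schmidt elimination.

Take one block for each $F_t\ne0$, and single-qubit blocks elsewhere. The refined tree has fewer than $2m$ edges, so $\sum_t\frac12\rk F_t<m$ by \cref{eq:rec}. To see that the frame is nested, split any set of terms according to the children of the lowest node containing it. Part (a) now follows from \cref{thm:frames}.

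\subsection{Optimality}
By \cref{thm:frames}, it suffices to show that every nested frame has a block with $\rk F_b\ge2w$. Call a set a \emph{common module} if it is a module of every $F_b$. For such a set, put $\epsilon_b(M)=[N_{F_b}(M)]$, so that $\sum_b\epsilon_b(M)=[N(M)]$. If $M$ is partitioned into common modules $a$, then
\begin{equation}\label{eq:eps}
\epsilon_b(a)=\epsilon_b(M)+\sum_{a'\text{ joined to }a\text{ in }F_b}[a'].
\end{equation}

\begin{lemma}\label{lem:one}
In a nested frame, a common module has at most one nonzero $\epsilon_b$.
\end{lemma}
\begin{proof}
For a single term, all $\epsilon_b$ vanish by \cref{eq:Fb}. Otherwise, split $M$ into common modules with edges between them only on a block $c$. Suppose some part has $[a]\ne0$. Then $\epsilon_b(a)=0$ for all $b$ by \cref{lem:bound}, and \cref{eq:eps} gives $\epsilon_b(M)=0$ for $b\ne c$. If instead every part has $[a]=0$, then $\epsilon_b(M)=\epsilon_b(a)$ for all $b$, and we use induction on $|M|$.
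\end{proof}
So all $\epsilon_b$ vanish on a free common module. A bound one has a unique block $b(M)$ with $\epsilon_b(M)\ne0$.

Next, call two edges of $F$ related if they share one end and their other ends are nonadjacent, and take the transitive closure. Gallai~\cite{gallai} proved that if $Q_t$ is prime, all edges between different children of $t$ are related. If $Q_t$ is complete, all edges between two given children are related. Since P1 and P2 are absent, related edges lie on the same block. It follows that every node of the modular decomposition is a common module.

We now show by induction that every node $t$ has a block $c$ with $\rk F_c[t]\ge2\rho(t)$, where $c=b(t)$ if $t$ is bound. This is trivial for leaves. There are three other cases.

If $Q_t$ is complete and $t$ has a free child, we only need an edge of $F_c$ inside $t$. For free $t$, any edge will do. For bound $t$, \cref{lem:bound} supplies one on $b(t)$.

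If all children are bound, then each has $[a]=0$. By \cref{eq:eps}, $t$ is bound and all its children have $b(a)=b(t)$. Take $c=b(t)$.

Otherwise $Q_t$ is edgeless or prime, and $t$ has a free child. One block $c$ carries all edges between children. For $b\ne c$, \cref{eq:eps} shows that $\epsilon_b$ takes the same value on $t$ and on all its children. The free child shows that this value is zero. Hence $b(a)=c$ for all bound children, and $b(t)=c$ if $t$ is bound.

In the last two cases, we remove the bound children with \cref{lem:bound} and keep one term from each free child. This gives
\begin{equation}
\rk F_c[t]\ge\rk Q_t^{\rm free}+\sum_{\text{bound children }a}\rk F_c[a],
\end{equation}
which is at least $2\rho(t)$ by induction. This proves (b).

\subsection{Connected components}\label{app:comp}
Let $W_K$ be the group generated by a component $K$, modulo phases. Let $Z_K\subseteq W_K$ consist of the elements commuting with all of $W_K$, and choose a complement $S_K$. The $S_K$ are mutually orthogonal symplectic spaces of dimension $2r(K)$. The sum of the $Z_K$ is isotropic and orthogonal to all of them. Hence one $n$-qubit Clifford unitary maps each $S_K$ to the Pauli operators on its own block, and all $Z_K$ to $Z$ strings on the remaining qubits. Then
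\begin{equation}\label{eq:comp}
CHC^\dagger=\sum_x\ketbra{x}\otimes\sum_KH_K(x_K).
\end{equation}
Here $x_K$ lists the eigenvalues on $\ket x$ of a basis of $Z_K$, and $H_K(x_K)$ acts on the $r(K)$ qubits of block $K$. This gives a product eigenbasis without ancillas, so $w\le r_{\max}$ by (b).

If $F$ is triangle-free, any two edges with a common end are related. In a nested frame, all edges of a component $K$ then lie on one block, which has at least $r(K)$ qubits. Applying this to the frame of (a) gives $w\ge r_{\max}$, and proves (c).

\section{Proof of \cref{thm:mps}}\label{app:mps}
Put $\kappa=\log_2\chi$ and work after the Clifford transformation. Fix a cut, and let $G$ be the commutation matrix of the left factors of the terms.

\begin{lemma}\label{lem:schmidt}
Let $\ket\phi$ have Schmidt rank at most $\chi$ and be an eigenvector of Pauli operators $S_i$. Let $Q_j$ be Pauli operators, all of whose products have nonzero expectation in $\ket\phi$. Then the binary matrix recording whether the left factors of $S_i$ and $Q_j$ anticommute has rank at most $2\kappa$.
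\end{lemma}
\begin{proof}
Let $\Pi$ project onto the support of the left reduced state. It commutes with each left factor $S_i^{\rm L}$. For any product $Q$ of the $Q_j$, the operator $\Pi Q^{\rm L}\Pi$ is nonzero, because $\expval Q\ne0$. Conjugation by $S_i^{\rm L}$ multiplies it by a sign. Operators with different sign patterns are linearly independent, and all lie in a space of dimension at most $\chi^2$. So there are at most $\chi^2$ patterns.
\end{proof}

By \cref{lem:spec}, every real combination of the terms has an eigenstate of Schmidt rank at most $\chi$ across this cut. We make two choices.

For a commuting set $I$ of terms, couplings $2,4,8,\dots$ force a joint eigenstate. Hence $\rk G[I]\le2\kappa$.

Next, take $q$ disjoint paths $x_iy_iz_i$ in $F$ with no edges between different paths. The operators $h_i=P_{x_i}+P_{y_i}+P_{z_i}$ commute, and by \cref{eq:path} their eigenvalues $E_i$ lie in $\{\pm1,\pm\sqrt5\}$. An eigenstate of $\sum_i10^ih_i$ is therefore a joint eigenstate of the $h_i$, and hence of the $P_{x_i}P_{z_i}$. If $O$ is a product of operators $P_{y_j}$ with $j\ne i$, then $\{h_i,P_{y_i}O\}=2O$. Thus $\expval{P_{y_i}O}=\expval O/E_i$, and all products of the $P_{y_j}$ have nonzero expectation. By \cref{lem:schmidt},
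\begin{equation}\label{eq:test}
\rk\big(G_{x_iy_j}+G_{z_iy_j}\big)_{i,j\le q}\le2\kappa .
\end{equation}

Choose a commuting set $I$, possibly empty, that is maximal subject to $G[I]$ being invertible. Then $|I|\le2\kappa$. Let $G'=G+G_{\cdot I}\,G[I]^{-1}G_{I\cdot}$, which differs from $G$ by a matrix of rank at most $2\kappa$. Delete $I$ and its neighbours from $F$. If two remaining terms $x,y$ commute, then $G'_{xy}=0$. Otherwise the Schur complement formula would make $G[I\cup\{x,y\}]$ invertible, against maximality.

Among the remaining terms, choose a maximal family of $q$ paths as above with $G'_{x_iy_i}\ne G'_{z_iy_i}$. With $G'$ in place of $G$, the matrix in \cref{eq:test} is the identity, so $q\le4\kappa$. Let $T$ consist of $I$, these paths, and all their neighbours. Then $|T|\le14\kappa(\Delta+1)\le28\kappa\Delta$. On each component $K$ of $F-T$, adjacent edges have equal entries in $G'$, so $G'[K]$ is $0$ or $F[K]$. Therefore
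\begin{equation}\label{eq:alt}
\rk G[K]\le2\kappa\quad\text{or}\quad\rk(F+G)[K]\le2\kappa .
\end{equation}

We now move the cut. By the theorem of Seymour and Thomas~\cite{seymour}, a graph has treewidth at least $\tau$ exactly when it has a family of connected vertex sets, any two of which meet or are adjacent, that no $\tau$ vertices can all hit. For $|T|\le\tau$, a unique component $K(T)$ of $F-T$ contains members of this family. Also $K(T')\subseteq K(T)$ whenever $T\subseteq T'$ and $|T'|\le\tau$.

Suppose that $60\kappa\Delta+2\Delta\le\tau$. Let $G_i$ and $T_i$ belong to the cut after qubit $i$, and apply \cref{eq:alt} to $K(T_i)$. At the left end $G=0$, so the first alternative holds. At the right end $G=F$, so the second holds. Hence for some $i$ the first holds at cut $i$ and the second at cut $i+1$. The matrix $G_i+G_{i+1}$ comes from a single qubit and has rank at most $2$. So $K=K(T_i\cup T_{i+1})$ satisfies $\rk F[K]\le4\kappa+2$.

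In a connected graph with an edge, every vertex is adjacent to a vertex indexing one of the rows of a row basis. Thus $|K|\le\Delta(4\kappa+2)$, and $T'=T_i\cup T_{i+1}\cup K$ has at most $60\kappa\Delta+2\Delta\le\tau$ vertices. But then the nonempty set $K(T')$ is both contained in $K$ and disjoint from it, a contradiction.

\section{Proof of \cref{thm:toric}}\label{app:toric}
Attach to each lattice edge the closed square tile whose corners are its two endpoints and the centres of its two faces. The tiles form a rotated square lattice, and each corner carries one star or plaquette. The two field terms of a defect and the four operators at its corners form a connected subgraph of $F$. These subgraphs contain every edge of $F$. So the components of $F$ are isolated stars and plaquettes, together with clusters of defective tiles, where tiles sharing a corner count as adjacent.

The graph $F$ is bipartite, with degree at most $4$. A component $K$ with $d_K$ defects has $d_K\le r(K)\le2d_K$, since its field terms form $d_K$ independent anticommuting pairs and its other terms commute. By \cref{thm:main}(c), $w=\Theta(\max_Kd_K)$.

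We use two facts about site percolation. For corner-sharing adjacency, the threshold is $p_c=1-p_c^{\rm site}$~\cite{russo}. Below threshold, for either corner-sharing or side-sharing adjacency, the size of the cluster of a given tile has an exponential tail~\cite{antunovic}.

\subsection{Above threshold}
Take a square of tiles of side $\ell=\Theta(L)$ and fix $p'\in(p_c,p)$. At density $p'$, a defective crossing fails to exist only if side-sharing nondefective tiles cross in the other direction. This has probability $e^{-\Omega(\ell)}$.

We now use the standard sprinkling argument~\cite{grimmett}. If there are fewer than $\delta\ell$ disjoint crossings at density $p$, then by Menger's theorem fewer than $\delta\ell$ defects meet all crossings. Thinning from $p$ to $p'$ removes all of these defects with probability at least $(1-p'/p)^{\delta\ell}$. For a small constant $\delta$, there are therefore at least $\delta\ell$ disjoint crossings in each direction, with probability $1-e^{-\Omega(\ell)}$.

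Every horizontal crossing touches every vertical one. They thus lie in one cluster with $\Omega(L^2)$ defects, and $w=\Omega(n)$. For each pair of a horizontal and a vertical crossing, collect the terms belonging to their tiles. These sets are connected in $F$ and intersect pairwise. To hit them all, one must hit every horizontal or every vertical crossing, and each term belongs to at most four tiles. Hence $\tau=\Omega(L)$. Part (b) follows from \cref{thm:main,thm:mps}.

\subsection{Below threshold}
By a union bound, all clusters have $d_K=O(\log n)$ with probability tending to one. Each cluster then lies in a small contractible square. We use the frame of \cref{eq:comp} and diagonalize $H_K(x_K)$ for every label $x_K$, at cost $2^{O(d_K)}$.

The linear dependencies among the $Z_K$ come from the relations, because the part of a relation inside $K$ has its product in $Z_K$. A list of labels $(x_K)$ therefore occurs in \cref{eq:comp} exactly when it respects all relations. Each list that occurs does so for the same number of strings $x$. Up to this known factor, $\Tr e^{-\beta H}$ is the sum of $\prod_K\Tr e^{-\beta H_K(x_K)}$ over consistent lists.

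A relation of $Z$ type consists of the stars on a vertex set $U$ and the fields on its edge boundary, which must lie in $D$. The defective edges of any one face belong to a single cluster. So the part of this boundary in each cluster is a dual cycle, which encloses a vertex set inside that cluster's square. Subtracting these sets from $U$ leaves a set with no boundary, which is either empty or everything. Relations of $X$ type are dual. Thus $R$ is generated by the set of all stars, the set of all plaquettes, and \emph{loop relations}, each given by a cycle in one cluster and the operators it encloses.

Regard a cluster as the union of its tiles, and an isolated star or plaquette as a point. The components are then disjoint connected closed sets. A cluster $K$ has at most $4d_K$ holes, and every other component lies in one of them or outside $K$. Enclosure therefore orders the components into a forest.

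The product of all stars of a component lies in $Z_K$, and so does the product of all its plaquettes. Their eigenvalues define a charge in $\mathbb Z_2^2$ that is determined by $x_K$. A cycle of $K$ runs inside the tiles of $K$, so each hole is either wholly enclosed by it or not enclosed at all. Hence the loop relations of $K$ involve only $x_K$ and the total charge in each hole.

We now sum from the leaves of the forest upward. For each component we store four numbers, one for each total charge. Each is the total weight of those labelings of the component and its descendants that have this charge and satisfy their loop relations. The table of a hole is the convolution over $\mathbb Z_2^2$ of the tables of its outermost components. The table of $K$ follows by enumerating $x_K$ and the charges of its holes, at cost $2^{O(d_K)}$. Finally, we convolve the tables of the roots and keep the trivial charge, which imposes the two global relations.

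This computes the partition function in polynomial time. Tracing the sums backward samples the labels exactly. We then draw a uniform $x$ with these labels, and an eigenvector of each $H_K(x_K)$ with its Boltzmann weight. Replacing sums and products of weights by minima and sums of energies finds a ground state.

For the quench, let $\Lambda_K$ be the subgroup of $W_K$ that commutes with all stars and plaquettes. Its elements are supported in a contractible square, so they are products of stars and plaquettes and stabilize $\ket{\psi_0}$ up to sign. Since $\Lambda_K$ contains the stars and plaquettes of $K$, it is a maximal Abelian subgroup of $W_K$. It therefore fixes $x_K$ and a pure state on block $K$. So $C\ket{\psi_0}$ is a product of block states and a stabilizer state on the remaining qubits, with all $x_K$ definite. Each block evolves under its own $H_K(x_K)$, and the expectation of any Pauli operator factorizes. This proves (a).

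\end{document}
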